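\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\newcommand{\eqdef}{\stackrel{\text{def}}{=}}
\newcommand{\n}{\nonumber\\}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\al}{\boldsymbol{\alpha}}
\newcommand{\be}{\boldsymbol{\beta}}
\newcommand{\ep}{\boldsymbol{\epsilon}}
\newcommand{\e}{\boldsymbol{e}}
\newcommand{\half}{\tfrac12}
\newcommand{\step}[1]{\medskip\noindent\underline{#1} :\ }
\newcommand{\pf}{\noindent{\em Proof.}\ }
\newcommand{\qed}{\hfill$\square$\medskip}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}
\newtheorem{prop}{\bf Proposition}
\newtheorem{lemma}{\bf Lemma}
\allowdisplaybreaks[4]

\title{\bf Classification of the Casoratian Identities\\
and an Oscillation Theorem\\
for the Wilson and Askey-Wilson Polynomials}
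\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Casoratian identities of Odake and Sasaki for the Wilson and Askey-Wilson
polynomials are extended, with explicit constants, to arbitrary mixtures of the
eight families of seed solutions generated by the discrete symmetries.
No other proportionality holds between such Casoratians with twisted and shifted
parameters, which proves a conjecture of Odake.
For a Casoratian of eigenpolynomials, all zeros at distance less than half a
step from the real axis are shown to be real, and their number is found.
It follows that, in the whole parameter range, the Krein-Adler condition is
necessary and sufficient for the deformed eigenfunctions to form an orthogonal
basis. This removes the hypothesis of non-singularity and self-adjointness from
the duality between eigenstate adding and deleting Darboux transformations.
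\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{intro}

In \cite{os30} Odake and Sasaki showed that a Casoratian of Wilson or
Askey-Wilson polynomials with {\em twisted\/} parameters is proportional to
another one with {\em shifted\/} parameters. They deduced that eigenstate adding
and deleting Darboux transformations produce equivalent systems, provided that
the deformed Hamiltonians are non-singular and self-adjoint.
Here we find all the identities of this kind, and we determine when the proviso
holds.

The discrete symmetries of the difference equation generate eight families of
seed solutions: the eigenfunctions, the pseudo virtual states and six types of
virtual states. They fall into four pairs, and a finite set of seeds defines one
partition for each pair. We show that the Casoratian depends only on these four
partitions and on the final values of the parameters, and that, up to the
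symmetries, it determines them (Propositions \ref{iden}--\ref{hamconv}).
We then prove an {\em oscillation theorem\/} (Proposition \ref{osc}).
Let $i\gamma$ be the step of the difference equation. The Casoratian of the
eigenpolynomials labelled by a partition $\mu$ has exactly
$\mu_1-\mu_2+\mu_3-\cdots$ zeros in the strip $|\im x|<\frac12|\gamma|$,
and all of them are real. This holds for all degrees and throughout the
parameter range of the original system. It leads to a necessary and sufficient
condition for the deformed eigenfunctions to form an orthogonal basis
(Propositions \ref{KA} and \ref{dual}).

The closest earlier work on the identities is Odake's \cite{o14}. It allows both
families of one pair, together with one further eigenfunction. It ends with the
conjecture that, for generic parameters, there are no equivalences among index
sets of a single type. This is a special case of Proposition \ref{conv}.
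The identities of \cite{os30} were carried over to real shifts in \cite{o17}.
Lower in the Askey scheme, identities with two partitions are known for the
Laguerre and Jacobi polynomials \cite{take,ggm}, and with up to three index sets
for the Charlier, Meixner and Hahn polynomials \cite{cd}. We take the use of
Maya diagrams from \cite{take,ggm}. For Laguerre Wronskians the converse problem
has been solved by Masoero and Ruzza \cite{mr}.

The real zeros of Wronskians are the subject of the theorems of Karlin and
Szeg\H{o} \cite{ks} and of Krein and Adler \cite{adler}. The alternating sum was
found by Garc\'{\i}a-Ferrero and G\'omez-Ullate \cite{gg}, for Schr\"odinger
operators and under a non-degeneracy hypothesis. For imaginary shifts the
Krein-Adler transformation was constructed algebraically in \cite{gos}, where
the lack of general theorems on zeros is pointed out. In this setting one has to
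control the zeros in a complex strip, and their absence has served as a
sufficient condition for hermiticity, to be checked or assumed \cite{os27,o21}.
We know of no earlier proof that the Krein-Adler condition implies it.

Section two fixes the notation and introduces the seed solutions.
The identities are derived in \S\,\ref{sec:deriden}, and their converse in
\S\,\ref{sec:conv}. The oscillation theorem is stated in \S\,\ref{sec:osc},
proved in \S\,\ref{sec:derosc} and applied to the Darboux transformations in
\S\,\ref{sec:KA}. Section five treats the zeros for the reduced polynomials.
The last section collects the results and their limitations.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Seed Solutions in Discrete Quantum Mechanics}

\subsection{Basic formulation}

The Wilson (W) and Askey-Wilson (AW) cases are treated together by means of the
variables $u\eqdef ix/\gamma$ and $\zeta\eqdef[u]^2$, where $0<q<1$ and
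\begin{equation}
\begin{array}{rllll}
 \text{W}:&[u]=u,&\gamma=1,&\zeta=-x^2,&a_j=\alpha_j+\half,\\[2pt]
 \text{AW}:&[u]=q^{-\frac u2}-q^{\frac u2},&\gamma=\log q,&\zeta=2\cos x-2,
 &a_j=q^{\alpha_j+\frac12}.
\end{array}
\end{equation}
Here $a_1,\ldots,a_4$ are the usual parameters and
$\al=(\alpha_1,\ldots,\alpha_4)\in\mathbb{C}^4$. The physical interval is
$0<x<\infty$ for W and $0<x<\pi$ for AW. We have $[u+v][u-v]=[u]^2-[v]^2$, and
we write
\[
 [u]_m\eqdef[u][u+1]\cdots[u+m-1],\quad f^{\pm}(u)\eqdef f(u\pm\half),\quad
 (Tf)(u)\eqdef f(u+1).
\]
Unless stated otherwise, a polynomial is a polynomial in $\zeta$, regarded as a
function of $u$. With $\theta=\frac12\sum_j\alpha_j$ the difference operator is
\begin{align}
 &L(\al)\eqdef v(u)T+b(u)+v(-u)T^{-1},\n
 &v(u)\eqdef\frac{\prod_{j=1}^4[u+\frac12+\alpha_j]}{[2u][2u+1]},\quad
 b(u)\eqdef[\theta+\half]^2-v(u)-v(-u).
\end{align}
The monic W and AW polynomials are, with $y=\theta+n+\frac12$,
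\begin{align}
 &p_n(u;\al)=\sum_{m=0}^nc_{n,m}\prod_{r=0}^{n-m-1}
 \bigl(\zeta-[\alpha_1+r+\half]^2\bigr),\n
 &c_{n,m}=\frac{[n-m+1]_m\prod_{j=2}^4[\alpha_1+\alpha_j+n-m+1]_m}
 {[1]_m\,[2y-m]_m}.
 \label{pn}
\end{align}
They are symmetric in the $\alpha_j$. Their difference equation and forward
shift relation \cite[\S9.1, \S14.1]{kls} read, with $\e_0=(1,1,1,1)$,
\begin{equation}
 L(\al)p_n=[y]^2p_n,\qquad
 p_n^+-p_n^-=[n]\,[2u]\,p_{n-1}(u;\al+\half\e_0).
 \label{fwd}
\end{equation}
Since $[u]/|\gamma|\to u$ as $q\to1$, an AW formula that is homogeneous in the
brackets implies the same formula for W.

\subsection{Eight families of seed solutions}

With $\{u\}\eqdef q^{-u/2}+q^{u/2}$, the partial fraction expansion of $b$ is
\begin{equation}
 b(u)=-\frac{\prod_j[\alpha_j]}{2[u-\frac12][u+\frac12]}+\left\{
 \begin{array}{ll}
 \frac14\sum_j\alpha_j^2-\frac12u^2-\frac18&:\text{W}\\[4pt]
 \dfrac{\prod_j\{\alpha_j\}}{2\{u-\frac12\}\{u+\frac12\}}-2&:\text{AW}
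 \end{array}\right..
\end{equation}
Let $\mathsf{\Gamma}(u)$ be the gamma function for W and
$q^{-\frac14(u-\frac12)^2}/(q^u;q)_\infty$ for AW, so that
$\mathsf{\Gamma}(u+1)=[u]\mathsf{\Gamma}(u)$. Conjugation by
$G(u;\al)\eqdef\prod_j\mathsf{\Gamma}(u+\frac12+\alpha_j)$ gives
\begin{equation}
 H(\al)\eqdef GL(\al)G^{-1}=\frac1{[2u][2u+1]}\,T+b(u)
 +\frac{\prod_j[u-\frac12+\alpha_j][u-\frac12-\alpha_j]}{[2u][2u-1]}\,T^{-1}.
 \label{H}
\end{equation}
This form of the Hamiltonian is visibly invariant under the group $W(D_4)$ of
permutations and even sign changes of the $\alpha_j$, a known symmetry
\cite{rui,km}. The eight even sign vectors are $\pm\e_0,\ldots,\pm\e_3$, where
\[
 \e_1=(1,1,-1,-1),\quad\e_2=(1,-1,1,-1),\quad\e_3=(1,-1,-1,1),\qquad
 \e_k\cdot\e_l=4\delta_{kl}.
\]
For each of them, $\ep$, let $\ep\al$ be the componentwise product. The
{\em seed solution\/} of type $\ep$ and degree $d\in\mathbb{Z}_{\ge0}$ is
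\begin{equation}
 \phi_{\ep,d}(u;\al)\eqdef G(u;\ep\al)\,p_d(u;\ep\al),\quad
 H(\al)\phi_{\ep,d}=[y]^2\phi_{\ep,d},\quad y=\half\ep\cdot\al+d+\half.
 \label{seed}
\end{equation}
We call $y$ its {\em exponent}. Type $\e_0$ gives the eigenfunctions and type
$-\e_0$ the pseudo virtual states of \cite{os30}. Types $-\e_1$ and $\e_1$ are
the virtual states of types I and II of \cite{os27}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Casoratian Identities for Arbitrary Seed Solutions}

\subsection{Casoratian formulas}

For $M$ functions put $u_r\eqdef u+r-\frac{M+1}2$ and
\[
 \W[f_1,\ldots,f_M](u)\eqdef\det\bigl(f_k(u_r)\bigr)_{1\le r,k\le M},\qquad
 \varphi_M(u)\eqdef\prod_{1\le r<s\le M}[u_r+u_s].
\]
Both equal $1$ for $M=0$. The Vandermonde determinant of the $[u_r]^2$ is a
positive multiple of $\varphi_M$. Comparison of the factors and Jacobi's
determinant identity give
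\begin{align}
 &\varphi_{M+1}=[2u]_M\,\varphi_M^-=[2u-M+1]_M\,\varphi_M^+,\qquad
 \varphi_M\varphi_{M+2}=[2u]\,\varphi_{M+1}^+\varphi_{M+1}^-,
 \label{phiM}\\
 &\W\bigl[\W[f_1,\ldots,f_M,g],\W[f_1,\ldots,f_M,h]\bigr]
 =\W[f_1,\ldots,f_M]\,\W[f_1,\ldots,f_M,g,h].
 \label{jac}
\end{align}
Let $f_1,\ldots,f_M$ be eigenfunctions of an operator $H=aT+b+cT^{-1}$. Write
$\W$ for their Casoratian and $\psi=\W[f_1,\ldots,f_M,f]$. Wherever
$\W^\pm\ne0$,
\begin{equation}
 \W[f_1,\ldots,f_M,Hf]=a(u+\tfrac M2)\frac{\W^-}{\W^+}\,\psi(u+1)+B(u)\psi(u)
 +c(u-\tfrac M2)\frac{\W^+}{\W^-}\,\psi(u-1),
 \label{darb}
\end{equation}
with $B$ independent of $f$. Indeed, the left side minus the two outer terms
involves only the $M+1$ values of $f$ that occur in $\psi(u)$. It vanishes for
$f=f_1,\ldots,f_M$, so it is a multiple of $\psi(u)$. The operator acting on
$\psi$ in \eqref{darb} is the {\em deformed Hamiltonian}.

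An {\em index set\/} $\D$ consists of $M$ distinct pairs $(\ep^k,d_k)$, with
exponents $y_k$. The deformed Hamiltonian obtained from \eqref{H} with these
seeds is denoted by $H_\D(\al)$. Let $M_j^\pm$ be the number of $k$ with
$\epsilon^k_j=\pm1$, and define
\begin{align}
 &\Xi_\D(u;\al)\eqdef
 \frac{\W[\phi_{\ep^1,d_1},\ldots,\phi_{\ep^M,d_M}]}{A_\D},\qquad
 A_\D\eqdef\varphi_M\prod_{j=1}^4\prod_\pm\prod_{r=1}^{M_j^\pm}
 \mathsf{\Gamma}(u_r+\half\pm\alpha_j),\\
 &\ell_\D\eqdef\sum_kd_k-\frac14\sum_{k<l}\ep^k\cdot\ep^l,\qquad
 \Delta_\D(\al)\eqdef\prod_{k<l}[y_l-y_k].
\end{align}
When all seeds have one type, $\Xi_\D$ is the Casoratian of their polynomial
parts divided by $\varphi_M$, as in \cite{os30}.

\begin{lemma}\label{poly}
$\Xi_\D$ is a polynomial of the form $\Delta_\D\zeta^{\ell_\D}+\text{lower
terms}$. This remains true if the $p_{d_k}$ are replaced by any monic
polynomials of degrees $d_k$, repeated pairs being allowed. If those polynomials
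are entire in $\al$, so is $\Xi_\D$.
\end{lemma}
\pf It suffices to treat AW with generic $\al$. In a given term of the
determinant, let $n^\pm_{jr}$ be the number of rows among the first $r$ that are
matched to columns with $\epsilon_j=\pm1$. The gamma functions of this term,
divided by those of $A_\D$, give
\[
 \prod_{j=1}^4\prod_\pm\prod_{r=1}^{M-1}
 [u_r+\half\pm\alpha_j]^{\min(M_j^\pm,r)-n^\pm_{jr}}.
\]
The powers are non-negative. Their sum $\sum_jM_j^+M_j^-$ is even, because two
types differ in an even number of places. So $\varphi_M\Xi_\D$ is a Laurent
polynomial in $q^u$, and the gamma functions cause no poles in $\al$.
The reflection $u\to-u$ sends $u_r+\frac12$ to $-(u_{M-r}+\frac12)$. Since
\[
 \min(M_j^\pm,r)-n^\pm_{jr}=\min(M_j^\mp,M-r)-(M_j^\mp-n^\mp_{jr}),
\]
it just reverses the order of the rows. Thus $\varphi_M\Xi_\D$ has the parity
of $\varphi_M$.

Suppose that $[u_r+u_s]=0$ with $r<s$. Then $[u_r]^2=[u_s]^2$, and
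$\prod_{h=r}^{s-1}[u_h+\frac12+\alpha]$ changes under $\alpha\to-\alpha$ by a
sign independent of $\alpha$. Hence $G(u_s;\ep\al)/G(u_r;\ep\al)$ is the same
for all even $\ep$, and rows $r$ and $s$ are proportional. At a given $u$ all
such pairs have the same $r+s$, so they are disjoint. The determinant therefore
vanishes to at least the order of $\varphi_M$. So $\Xi_\D$ is a Laurent
polynomial in $q^u$ that is even in $u$, that is, a polynomial in $\zeta$.

Finally let $u\to+\infty$ and put $g(u)=q^{-u^2-\frac14\al\cdot\al}$. The $k$-th
seed behaves as $g(u)q^{-u(y_k-\frac12)}$, and so
\begin{align*}
 \W&=\bigl(\Delta_\D+o(1)\bigr)\,q^{-u\sum_k(y_k-\frac12)}\prod_rg(u_r),\\
 A_\D&\sim q^{-u\binom M2+\frac u2\sum_j(M_j^+M_j^--(M_j^+-M_j^-)\alpha_j)}
 \prod_rg(u_r).
\end{align*}
The quotient is $(\Delta_\D+o(1))q^{-u\ell_\D}$, while $\zeta\sim q^{-u}$.\qed

\subsection{Derivation of the identities}
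\label{sec:deriden}

To $\D$ and $\al$ we attach the {\em final parameters\/} and, for each type, a
Maya diagram:
\begin{equation}
 \be\eqdef\al+\frac12\sum_{k=1}^M\ep^k,\qquad
 \mathsf{M}_{\ep}\eqdef\{d\,|\,(\ep,d)\in\D\}\cup
 \{-1-d\,|\,d\ge0,\ (-\ep,d)\notin\D\}.
\end{equation}
There is a unique partition $\mu^{\ep}$ such that $\mathsf{M}_{\ep}$ is a
translate of $\{\mu^{\ep}_i-i\,|\,i\ge1\}$. The partitions $\mu^{\ep}$ and
$\mu^{-\ep}$ are conjugate, so only the four partitions
$\mu^k\eqdef\mu^{\e_k}$ are independent. Primed quantities refer to a second
pair $(\D',\al')$.

\begin{prop}\label{iden}
If $\be'=\be$ and $\mu^{\prime\,k}=\mu^k$ for $k=0,1,2,3$, then
\begin{equation}
 \Delta_{\D'}(\al')\,\Xi_\D(u;\al)=\Delta_\D(\al)\,\Xi_{\D'}(u;\al'),
 \label{main}
\end{equation}
and $H_\D(\al)$ and $H_{\D'}(\al')$ are conjugate by a function. These are
identities of meromorphic functions of $\al$. The degree is
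$\ell_\D=\sum_k|\mu^k|$.
\end{prop}
The identities of \cite{os30} are the case in which $\D$ has type $-\e_0$ only
and $\mathsf{M}_{\e_0}$ is translated by $N+1$, with $N\ge\max_kd_k$. Then $\D'$
has type $\e_0$ only, with degrees and parameters
\begin{equation}
 \bar\D=\{0,\ldots,N\}\setminus\{N-d_1,\ldots,N-d_M\},\qquad
 \bar{\al}=\al-\tfrac{N+1}2\e_0.
 \label{barD}
\end{equation}
The proof takes two steps, in which $\al$ is generic.

\step{first step}
Let $\D$ contain $(\ep,0)$ as its first element. Put $\al'=\al+\frac12\ep$, and
let $\D'$ consist of the pairs $(\ep^k,d_k-\frac14\ep\cdot\ep^k)$, $k\ge2$.
Their exponents and $\be$ are unchanged. From the definition of $A_\D$,
\begin{equation}
 A_\D(\al)=G(u_1;\ep\al)\prod_{r=1}^{M-1}[2u_r+1]\cdot A_{\D'}(\al').
 \label{Arel}
\end{equation}
Consider the shift operator (cf.\ \cite{kalmil})
\[
 \mathcal{F}_{\ep}f\eqdef\frac{f^+-\prod_j[u+\epsilon_j\alpha_j]\,f^-}{[2u]}
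 =\frac{\W[\phi_{\ep,0},f]}{[2u]\,\phi_{\ep,0}^-},\qquad
 \mathcal{F}_{\ep}H(\al)=H(\al')\mathcal{F}_{\ep}.
\]
For $\ep=\e_0$ the last relation holds on every $Gp_n$ by \eqref{fwd}, and hence
as an operator identity. For the other types it follows from
$H(\al)=H(\ep\al)$. By Lemma \ref{poly} and \eqref{Arel} for $M=2$,
$\mathcal{F}_{\ep}\phi_{\ep^k,d_k}$ is $G(u;\ep^k\al')$ times a polynomial of
degree $d_k-\frac14\ep\cdot\ep^k$ with leading coefficient $[y_k-y_1]$.
It is an eigenfunction of $H(\al')$, and for generic parameters $L$ has only one
monic eigenpolynomial of each degree. Therefore
\[
 \mathcal{F}_{\ep}\,\phi_{\ep^k,d_k}(u;\al)
 =[y_k-y_1]\,\phi_{\ep^k,\,d_k-\frac14\ep\cdot\ep^k}(u;\al').
\]
Subtracting from each row a multiple of the preceding one gives
\begin{equation}
 \W[\phi_{\ep,0},f_2,\ldots,f_M]=G(u_1;\ep\al)\prod_{r=1}^{M-1}[2u_r+1]\cdot
 \W[\mathcal{F}_{\ep}f_2,\ldots,\mathcal{F}_{\ep}f_M].
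 \label{rowop}
\end{equation}
Thus $\Xi_\D(\al)=\prod_{k\ge2}[y_k-y_1]\cdot\Xi_{\D'}(\al')$, which is
\eqref{main}. Formula \eqref{rowop} with one more, arbitrary, function shows that
the two operators defined by \eqref{darb} are conjugate.

\step{second step}
The above move replaces $\mathsf{M}_{\ep}$ by $\mathsf{M}_{\ep}-1$ and leaves
the diagrams of the other three pairs unchanged. It applies when
$0\in\mathsf{M}_{\ep}$. When $0\notin\mathsf{M}_{\ep}$, the index set with the
diagram $\mathsf{M}_{\ep}-1$ contains $(-\ep,0)$, and the move for $-\ep$ takes
it back to $\D$. So the four diagrams can be translated independently, with
$\be$ fixed, without changing $\Xi_\D/\Delta_\D$. This proves \eqref{main}.
The degree is read off from an index set containing only the types
$\e_0,\ldots,\e_3$.\qed

\subsection{Absence of further identities}
\label{sec:conv}

For $\sigma\in W(D_4)$ we have $\phi_{\sigma\ep,d}(u;\sigma\al)=\phi_{\ep,d}(u;\al)$,
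so $\sigma$ merely relabels the seeds. Apart from such relabellings,
Proposition \ref{iden} lists every identity.

\begin{prop}\label{conv}
Let $\sigma$ be any signed permutation, $\boldsymbol{c}\in\mathbb{R}^4$ and
$\al'=\sigma\al+\boldsymbol{c}$. Let $\ell_\D>0$. Then
$\Xi_\D(u;\al)\propto\Xi_{\D'}(u;\al')$ holds identically in $\al$ if and only if
\begin{equation}
 \sigma\in W(D_4),\qquad\be'=\sigma\be,\qquad
 \mu^{\prime\,\sigma\ep}=\mu^{\ep}\ \text{ for all }\ep.
 \label{equiv}
\end{equation}
\end{prop}
The multi-indexed orthogonal polynomials of \cite{os27} are the polynomials
$\Xi_{\D\cup\{(\e_0,n)\}}$ with $\D$ of types $\pm\e_1$. Take two non-empty index
sets of the same single type, with all degrees positive. If their denominator
polynomials, or their multi-indexed polynomials for one value of $n$, are
proportional under a shift of the parameters, then \eqref{equiv} forces
$\D'=\D$ and $\boldsymbol{c}=0$. This proves the conjecture of \cite[\S5]{o14}.
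The coincidence between $\{2\}$ and $\{1,2\}$ that is called accidental there is
an instance of \eqref{equiv} with $\sigma=-1$.

We recover the partitions from the poles of the first two coefficients in
\[
 \Xi_\D/\Delta_\D=\zeta^{\ell_\D}+s_1\zeta^{\ell_\D-1}+s_2\zeta^{\ell_\D-2}+\cdots,
\]
regarded as functions of real variables $t_k\eqdef\frac12\e_k\cdot\be$.
For a partition $\mu$ with at most $n$ parts put
\begin{equation}
 K_\mu(t)\eqdef[t-n]\prod_{i=1}^n\frac{[t+\mu_i-i+1]}{[t+\mu_i-i]},
\end{equation}
which does not depend on $n$. For W this is essentially Kerov's function
\cite{kerov}. Its real zeros and poles are integers, and its order at $t=-h$ is
$\chi(h-1)-\chi(h)$, where $\chi$ is the indicator function of
$\{\mu_i-i\,|\,i\ge1\}$. So they determine $\mu$. There is a real pole unless
$\mu$ is empty, and no two real poles are adjacent. The real zeros outnumber the
real poles by one and have the same sum. Consequently, for real $c$,
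\begin{equation}
 K_\mu(t)\propto K_{\mu'}(t+c)\ \Longrightarrow\ c=0,\ \ \mu'=\mu.
 \label{Kinj}
\end{equation}

\begin{lemma}\label{res}
For $m=1,2$ the function $s_m$ is regular off the hyperplanes
$mt_k\in\mathbb{Z}$ and $t_k-t_l\in\mathbb{Z}$. At a generic point of a
hyperplane $t_k\in\frac{m-1}2+\mathbb{Z}$, the following difference is regular:
\begin{equation}
 s_m-\frac{(-1)^m}{2[1]_m^2}\prod_{l=0}^3\prod_{i=1}^m
 K_{\mu^l}\bigl(t_l+i-\tfrac{m+1}2\bigr).
 \label{sm}
\end{equation}
\end{lemma}
\pf By Proposition \ref{iden} we may use only the types $\e_0,\ldots,\e_3$.
Put $\theta_l=\frac12\e_l\cdot\al$, so that $t_l-\theta_l$ is the number of seeds
of type $\e_l$. For a seed of type $\e_k$ and exponent $y$, the coefficient in
\eqref{pn} is
\[
 c_{d,m}=\frac{[y-\theta_k+\frac12-m]_m\prod_{l\ne k}[y+\theta_l+\frac12-m]_m}
 {[1]_m\,[2y-m]_m}.
\]
Expand each column of the Casoratian by \eqref{pn}. By Lemma \ref{poly}, only
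terms in which the degrees are lowered by at most $m$ in total contribute to
$s_m$. This gives the first assertion. At the point in question the only
singular contribution comes from lowering by $m$ the degree of a seed with
$y=\frac m2$, if there is one. It equals $c_{d,m}\prod_{y'}[y'-y+m]/[y'-y]$,
where $y'$ runs over the other exponents. This has the same residue as
\[
 \frac{(-1)^m}{2[1]_m^2}\prod_{l=0}^3[\theta_l+\tfrac{1-m}2]_m
 \prod_{h=1}^M\frac{[y_h+\frac m2]}{[y_h-\frac m2]},
\]
which is the second term of \eqref{sm} after telescoping.\qed

\noindent{\em Proof of Proposition \ref{conv}.}\
Sufficiency is Proposition \ref{iden}. For necessity choose $k$ with $\mu^k$
non-empty. By Lemma \ref{res}, $s_1=s_1'$ has a pole along a hyperplane
$t_k=t_*\in\mathbb{Z}$, whose normal is $\e_k$. The singular hyperplanes of
$s_1'$ have the normals $\sigma^{-1}\e_l$ and $\sigma^{-1}(\e_l-\e_h)$, so
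$\sigma$ changes an even number of signs. After relabelling we may take
$\sigma=1$. Then $t_l'=t_l+c_l$ with real constants $c_l$, and
$c_k\in\mathbb{Z}$.

Comparing the residues along $t_k=t_*$ gives
$K_{\mu^l}(t)\propto K_{\mu^{\prime\,l}}(t+c_l)$ for $l\ne k$. By \eqref{Kinj},
$c_l=0$ and $\mu^{\prime\,l}=\mu^l$ for these $l$. Put $K(t)=K_{\mu^k}(t)$ and
$\tilde K(t)=K_{\mu^{\prime\,k}}(t+c_k)$. Lemma \ref{res} now says that
\[
 K(t)-\tilde K(t)\qquad\text{and}\qquad K(t)K(t+1)-\tilde K(t)\tilde K(t+1)
\]
have no real poles. For AW the non-real poles are translates of the real ones by
multiples of the antiperiod $2\pi i/\gamma$. So the first difference is entire,
and by its growth it is a linear combination of $1$ and $t$ for W, or of
$q^{\pm t/2}$ for AW. The second difference shows that the first vanishes at
$t_*-1$ and $t_*+1$. Hence $K=\tilde K$, and \eqref{Kinj} applies again.\qed

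For the Hamiltonians no relation between $\al$ and $\al'$ has to be assumed.
Call two operators {\em equivalent\/} if they agree up to conjugation by a
function and an affine change of the energy. For AW we identify values of
$\alpha'_j$ that give the same $a'_j$. This changes $\Xi_{\D'}$ and $L+2$ at most
by a sign.

\begin{prop}\label{hamconv}
Let $\al$ lie outside a certain countable union of proper analytic subsets of
$\mathbb{C}^4$, and let $\ell_\D>0$. Let $(\D',\al')$ be any pair for which
$\Xi_{\D'}$ is defined and non-zero. Then $H_\D(\al)$ and $H_{\D'}(\al')$ are
equivalent if and only if \eqref{equiv} holds for some $\sigma$.
\end{prop}
\pf Only necessity remains to be shown. The product of the coefficient of $T$ at
$u-\frac12$ and that of $T^{-1}$ at $u+\frac12$ is invariant under conjugation.
For $H_\D$ it is, by \eqref{H}, \eqref{phiM} and \eqref{darb},
\[
 \frac{\prod_j[u+\beta_j][u-\beta_j]}{[2u-1][2u]^2[2u+1]}\,
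 \frac{\Xi_\D(u+1)\,\Xi_\D(u-1)}{\Xi_\D(u)^2}.
\]
So equivalence implies that $r=\Xi_{\D'}/\Xi_\D$ satisfies
\[
 \frac{r(u+1)\,r(u-1)}{r(u)^2}\propto
 \prod_j\frac{[u+\beta_j][u-\beta_j]}{[u+\beta'_j][u-\beta'_j]}.
\]
On a coset $u_0+\mathbb{Z}$ the function $r$ has finitely many zeros and poles.
The orders $o(h)$ of the left side at $u_0+h$ are second differences, so
$\sum_ho(h)=\sum_hh\,o(h)=0$. For generic $\al$ the numerator on the right has at
most one zero in each coset, and it is simple. The denominator therefore has
exactly the same zeros. This means that $\be'=\sigma\be$ for a signed permutation
$\sigma$, and that $r$ is constant. There are countably many triples
$(\D,\D',\sigma)$. For each of them the proportionality holds either identically
or only within a proper analytic subset. We exclude the latter subsets and apply
Proposition \ref{conv}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
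\section{Zeros of the Casoratians and Self-Adjointness}

\subsection{Oscillation theorem}
\label{sec:osc}

From now on the parameters lie in the range of the original system:
\begin{equation}
 \text{non-real $a_j$ occur in conjugate pairs};\quad
 \text{W}:\ \re a_j>0,\quad\text{AW}:\ |a_j|<1.
 \label{range}
\end{equation}
The $p_n$ are then orthogonal on the physical interval with the weight $w_0$
\cite{kls}, where
\[
 w_M(u)\eqdef\prod_\pm\frac{\prod_j\Gamma(a_j+\frac M2\pm u)}{\Gamma(\pm2u)}
 \ \ (\text{W}),\qquad
 w_M(u)\eqdef\prod_\pm\frac{(q^{\pm2u};q)_\infty}
 {\prod_j(a_jq^{\frac M2\pm u};q)_\infty}\ \ (\text{AW}).
\]
Until Proposition \ref{dual} all seeds are eigenfunctions. We write
$\D=\{d_1<\cdots<d_M\}$, so that $\Xi_\D=\W[p_{d_1},\ldots,p_{d_M}]/\varphi_M$ is
a real polynomial of degree $\ell_\D$ with leading coefficient
$\prod_{k<l}[d_l-d_k]$. With $\mu_i=d_{M+1-i}-(M-i)$ put
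\begin{equation}
 \nu(\D)\eqdef\#\Bigl\{n\in\mathbb{Z}_{\ge0}\Bigm|\prod_{k=1}^M(n-d_k)<0\Bigr\}
 =\mu_1-\mu_2+\mu_3-\cdots.
\end{equation}
The Krein-Adler condition is $\nu(\D)=0$. Let $\mathcal{S}$ be the open strip
$|\im x|<\frac12|\gamma|$, that is, $|\re u|<\frac12$. Its image in the
$\zeta$-plane is the interior of a parabola for W and of an ellipse for AW.
Zeros are counted in the $\zeta$-plane, with multiplicity.

\begin{prop}\label{osc}
For every $\D$ and all parameters in the range \eqref{range}, $\Xi_\D$ has
exactly $\nu(\D)$ zeros in $\mathcal{S}$. All of them lie in the physical
interval.
\end{prop}
The strip cannot be enlarged, even to its closure. For an AW weight symmetric
about $x=\frac\pi2$, both $p_1$ and $p_3$ vanish at that point, and so
$\Xi_{\{1,3\}}$ vanishes at $x=\frac\pi2\pm\frac i2\gamma$.

We first record some bilinear relations. The conventional form of \eqref{fwd} is
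\begin{equation}
 V(u)\bigl(f(u+1)-f(u)\bigr)+V(-u)\bigl(f(u-1)-f(u)\bigr)=\E_nf(u),
 \label{deq}
\end{equation}
where $V=v$ for W and $V=\prod_j(1-a_jq^u)/\bigl((1-q^{2u})(1-q^{2u+1})\bigr)$ for
AW. The energies $\E_n=n(n+\sum_ja_j-1)$ and
$\E_n=(q^{-n}-1)(1-a_1a_2a_3a_4q^{n-1})$, respectively, are real and strictly
increasing. With $\kappa=1$ for W and $\kappa=q^{-1}$ for AW, we have
\begin{equation}
 V_M(u)\eqdef V(u+\tfrac M2)\frac{[2u+M][2u+M+1]}{[2u][2u+1]},\qquad
 w_{M+1}^+=-\kappa^{-M}[2u+1]^2\,V_M\,w_M.
 \label{VM}
\end{equation}
For $m<n$ outside $\D$ write $\D m=\D\cup\{m\}$ and $\D mn=\D\cup\{m,n\}$, always
in increasing order. By \eqref{phiM} and \eqref{jac},
\begin{equation}
 \Xi_{\D m}^-\Xi_{\D n}^+-\Xi_{\D m}^+\Xi_{\D n}^-=[2u]\,\Xi_\D\,\Xi_{\D mn}.
 \label{bil1}
\end{equation}
At $u+\frac12$ this reads
\begin{equation}
 F\eqdef[2u+1]V_M(u)\,\Xi_\D^-\Xi_{\D mn}^+=\Xi_{\D m}\rho_n-\Xi_{\D n}\rho_m,
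 \qquad\rho_n\eqdef V_M(u)\frac{\Xi_\D^-}{\Xi_\D^+}\,\Xi_{\D n}(u+1).
 \label{F}
\end{equation}
At $u-\frac12$ it gives the same formula for
$\tilde F\eqdef[1-2u]V_M(-u)\Xi_\D^+\Xi_{\D mn}^-$ and
$\tilde\rho_n\eqdef V_M(-u)(\Xi_\D^+/\Xi_\D^-)\Xi_{\D n}(u-1)$.
Formula \eqref{darb} for the operator \eqref{deq} says that
$\rho_n+\tilde\rho_n=(\E_n-B)\Xi_{\D n}$. Hence
\begin{equation}
 F+\tilde F=(\E_n-\E_m)\,\Xi_{\D m}\,\Xi_{\D n}.
 \label{bil2}
\end{equation}
These derivations use only \eqref{deq} on the lattice $u+\frac12\mathbb{Z}$.
So \eqref{bil1}--\eqref{bil2} remain valid when the $p_n$ are replaced by any
solutions of \eqref{deq} on that lattice.

The ends of the physical interval are controlled by a classical positivity
property (cf.\ \cite{ks}), which we prove for completeness.
\begin{lemma}\label{pos}
$\Xi_\D>0$ on the line $\re x=0$. For AW, $(-1)^{\ell_\D}\Xi_\D>0$ on the line
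$\re x=\pi$.
\end{lemma}
\pf For the monic orthogonal polynomials of any weight on an interval, put
$S_\D=\det(p_{d_k}(\zeta_r))/\prod_{r<s}(\zeta_s-\zeta_r)$. We claim that
$S_\D>0$ if all $\zeta_r$ lie at or to the right of the right end point. We have
\[
 \frac{p_{n+1}(\zeta)}{p_{n+1}(\zeta_1)}-\frac{p_n(\zeta)}{p_n(\zeta_1)}
 =\frac{(\zeta-\zeta_1)\,\tilde p_n(\zeta)}{p_{n+1}(\zeta_1)},
\]
where the kernel polynomials $\tilde p_n$ are monic and orthogonal for the weight
multiplied by $\zeta_1-\zeta$. Normalising the columns at $\zeta_1$ and
subtracting consecutive columns gives
\[
 S_\D=\prod_kp_{d_k}(\zeta_1)\sum_{d_k\le n_k<d_{k+1}}
 \frac{\tilde S_{\{n_1,\ldots,n_{M-1}\}}(\zeta_2,\ldots,\zeta_M)}
 {\prod_kp_{n_k+1}(\zeta_1)}.
\]
The claim follows by induction on $M$. By reflection the sign on the left of the
interval is $(-1)^{\ell_\D}$. Finally, $[u_r]^2\ge0$ for $\re x=0$, and
$[u_r]^2\le-4$ for AW with $\re x=\pi$.\qed

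\subsection{Derivation of the oscillation theorem}
\label{sec:derosc}

The idea is to compare the winding of $\Xi_\D$ along the boundary of
$\mathcal{S}$ with a signed count of its real zeros. Since zeros on the boundary
do occur, we first remove them by perturbing the eigenpolynomials to other
solutions of \eqref{deq}.

The property ``$\nu(\D)$ zeros lie in the closed physical interval and the others
lie outside $\mathcal{S}$'' is preserved under limits of the parameters and under
$q\to1$, because the degree does not drop. By Lemma \ref{pos} the end points are
not zeros. It is therefore enough to treat AW with $0\ne|a_j|\notin
q^{\frac12\mathbb{Z}}$. Then, for $0<x<\pi$ and $j\in\frac12\mathbb{Z}$, the
numbers $V(\pm u+j)$ and $\varphi_M(u+j)$ are finite and non-zero. We fix $N$ and
treat all $\D\subset\{0,\ldots,N\}$ together.

\step{first step}
Fix $x\in(0,\pi)$. The solutions $f_n(j)$ of \eqref{deq} at the points $u+j$,
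$j\in\frac12\mathbb{Z}$, form a four-dimensional space with the coordinates
\[
 f_n(0),\quad i\bigl(V(u)f_n(1)-V(-u)f_n(-1)\bigr),\quad
 f_n(\half)+f_n(-\half),\quad i\bigl(f_n(\half)-f_n(-\half)\bigr).
\]
The coordinates are real exactly when $f_n(-j)=\overline{f_n(j)}$ for all $j$, as
is the case for $p_n(u+j)$. Let $\tau_\D(j)$ be $\Xi_\D(u+j)$ with every $p_n$
replaced by $f_n$. We claim that {\em $\tau_\D(\frac12)$ and $\tau_\D(-\frac12)$
are coprime as polynomials in the coordinates of $f_0,\ldots,f_N$.}

Suppose that the Casoratian of some solutions $f_d$ is non-zero on a string of
points with unit spacing. Extend the string by one point and let $n$ be a new
index. The enlarged Casoratian is a non-zero linear functional $\Lambda$ of its
new column. If $\Lambda$ vanished on all solutions $f_n$, it would be a linear
combination of the equations \eqref{deq} at the interior points of the extended
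string. Applying it to the $f_d$, and using $\E_d\ne\E_n$, would give a linear
relation among the rows of the original Casoratian, which is impossible.
By induction we obtain:
\begin{itemize}
\item[($*$)] If one $f_m$, $m\in\D$, is non-zero at some point used in
$\tau_\D(j)$, the other solutions can be chosen so that $\tau_\D(j)\ne0$.
\end{itemize}
In particular no $\tau_\D(j)$ is the zero polynomial.

The claim is clear for $M\le1$. For $M\ge2$ let $P$ be a common irreducible
factor. It is a factor of a multilinear form, so it is linear in each $f_n$ on
which it depends. For distinct $m,n\in\D$, \eqref{bil2} shows that $P$ divides
$\tau_{\D\setminus m}(0)$ or $\tau_{\D\setminus n}(0)$. So $P$ cannot depend on
both $f_m$ and $f_n$. It is therefore a linear form in the restriction of a
single $f_m$ to one coset of $\mathbb{Z}$. Some non-zero solution on this coset
is annihilated by $P$, and it cannot vanish at two consecutive points. This
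contradicts ($*$), and the claim is proved.

For real coordinates $\tau_\D(-j)=\overline{\tau_\D(j)}$. So the real solutions
of $\tau_\D(\frac12)=0$ form a set of codimension at least two.

\step{second step}
By Lemma \ref{pos} there is a compact interval $J\subset(0,\pi)$ whose interior
contains every $x\in[0,\pi]$ at which some $\Xi_\D$ or $\Xi_\D^+$ vanishes.
Take a real continuous function $\chi$ with compact support in $(0,\pi)$ and
$\chi=1$ on $J$. For $\varepsilon\in\mathbb{R}^{4(N+1)}$, add
$\chi(x)\varepsilon$ to the coordinates of $p_0,\ldots,p_N$. This defines
continuous functions $\tau_\D(x,j)$ on $[0,\pi]$. They are unperturbed near the
ends and rational in $e^{ix}$ on $J$.

The pairs $(e^{ix},\varepsilon)$ with $x\in J$ and $\tau_\D(x,\frac12)=0$ form a
semialgebraic set whose fibres over $e^{ix}$ have codimension at least two. Its
projection to the $\varepsilon$-space has measure zero. So there are arbitrarily
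small $\varepsilon$ for which no $\tau_\D(x,\pm\frac12)$ vanishes on $[0,\pi]$.
We fix one, and from now on $F$ and $\rho_n$ are formed from the $\tau$'s.

The real function $\tau_\D(x,0)$ has finitely many zeros $x_0$, all interior to
$J$. Let $\iota(x_0)$ be $1$, $-1$ or $0$ according as it changes from negative
to positive, changes from positive to negative, or keeps its sign. Define
\begin{equation}
 Z(\D)\eqdef-\frac1\pi\Bigl[\arg\tau_\D(x,\half)\Bigr]_{x=0}^{x=\pi},\qquad
 R(\D n)\eqdef\sum_{\tau_{\D n}(x_0,0)=0}\iota(x_0)\,\sgn\im\rho_n(x_0),
\end{equation}
and $R(\emptyset)=0$. By \eqref{bil1}, the value of $\rho_n$ at such a zero does
not depend on which element of the set $\D n$ is singled out as $n$. So $R$ is
well defined. We show that
\begin{equation}
 Z(\D mn)-Z(\D)=R(\D n)-R(\D m)-1\qquad(m<n).
 \label{rec}
\end{equation}

For real $x$ we have $\tilde F=\bar F$ and
\begin{align*}
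 &F=\frac{iq^{-M-\frac12}}{2\sin x}\,e^{-2ix}
 \prod_j\bigl(1-a_jq^{\frac M2}e^{ix}\bigr)\cdot
 \tau_\D(x,-\half)\,\tau_{\D mn}(x,\half),\\
 &2\re F=(\E_n-\E_m)\,\tau_{\D m}(x,0)\,\tau_{\D n}(x,0).
\end{align*}
Each factor of the product over $j$ stays in the right half plane, and the sum of
their arguments is zero at both ends. So $F\ne0$ on $(0,\pi)$, and its argument
changes there by $\pi\bigl(Z(\D)-Z(\D mn)-2\bigr)$.

We compute this change again from the net number $k$ of counterclockwise
crossings of the imaginary axis. By Lemma \ref{pos}, $F/|F|$ tends to $\pm i$ at
both ends. Near $x=0$ both $\re F$ and $\im F$ are positive. Near $x=\pi$ they
have opposite signs, because
$\ell_{\D m}+\ell_{\D n}=\ell_\D+\ell_{\D mn}+1$. So the argument runs from
$\frac\pi2$ to $k\pi-\frac\pi2$.

By \eqref{F}, $\tau_{\D m}(x,0)$ and $\tau_{\D n}(x,0)$ have no common zero.
At a zero of the former, $F=-\tau_{\D n}\rho_m$, and the contribution to $k$ is
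$\iota\,\sgn\im\rho_m$. At a zero of the latter, $F=\tau_{\D m}\rho_n$, and the
contribution is $-\iota\,\sgn\im\rho_n$. Hence $k=R(\D m)-R(\D n)$, and
\eqref{rec} follows.

\step{third step}
The function $\nu$ satisfies \eqref{rec} with $Z=R=\nu$. Indeed, put
$s(h)=\sgn\prod_k(h-d_k)$. Each side equals $\sum_{m<h<n}s(h)$ minus the number
of negative values among $s(m)$ and $s(n)$.

We prove $Z=R=\nu$ by induction on the {\em length\/} of a set, the number of its
elements above its least missing integer. By Proposition \ref{iden},
$\Xi_{\{0,\ldots,k-1\}}$ is constant and
$\Xi_{\{0,\ldots,k-1,d\}}\propto p_{d-k}(u;\al+\frac k2\e_0)$. The latter has all
its $d-k$ zeros in the physical interval. As $x$ goes from $0$ to $\pi$,
$[u+\frac12]^2$ runs clockwise over half of the ellipse. For small $\varepsilon$
we thus have $Z=R=0$ for length zero, and $Z=\nu$ for length one.

Assume that $Z=R=\nu$ for all lengths below $l\ge1$. If $l\ge2$, write a set of
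length $l$ as $\D mn$, with $m<n$ its two largest elements. The other three sets
in \eqref{rec} are shorter, so $Z=\nu$ for length $l$. Next write a set of length
$l\ge1$ as $\D n$, with $n$ its largest element, and let $m$ be its least missing
integer. Then $\D$ and $\D m$ are shorter, and $\D mn$ has length at most $l$.
So \eqref{rec} gives $R=\nu$ for length $l$.

\step{fourth step}
Let $\Xi_\D$ have $z_0$ zeros in the physical interval and $z_1$ zeros in
$\mathcal{S}$. For small $\varepsilon$, Rouch\'e's theorem shows that
$\tau_\D(x,0)$ has at most $z_0$ real zeros. Hence $R(\D)\le z_0$.

Now indent the path $[0,\pi]$ by small semicircles in $\im x<0$ around the real
zeros of $\Xi_\D^+$. On that side $u+\frac12$ lies in $\mathcal{S}$. Along the
indented path $\arg\Xi_\D^+$ changes by $-\pi z_1$, and for small $\varepsilon$
so does $\arg\tau_\D(x,\frac12)$. On returning to the straight path, each zero of
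$\tau_\D(x,\frac12)$ in the half discs adds $-2\pi$. Hence $z_1\le Z(\D)$.
Altogether
\[
 \nu(\D)=R(\D)\le z_0\le z_1\le Z(\D)=\nu(\D),
\]
and Proposition \ref{osc} is proved.\qed

\subsection{Eigenstate deleting and adding transformations}
\label{sec:KA}

Put $Q_\D\eqdef\Xi_\D^+\Xi_\D^-$, a polynomial that is non-negative for real $x$.
The eigenfunctions of the system with the levels $\D$ deleted are
\cite{gos,os30}
\begin{equation}
 \psi_n\eqdef\sqrt{w_M/Q_\D}\ \Xi_{\D n}\qquad(n\notin\D).
\end{equation}

\begin{prop}\label{KA}
For all parameters in the range \eqref{range} the following are equivalent:
\begin{itemize}
\item[\rm(i)] the Krein-Adler condition $\nu(\D)=0$ holds;
\item[\rm(ii)] $\Xi_\D$ has no zero in the physical interval;
\item[\rm(iii)] $\Xi_\D$ has no zero in the closed strip $|\im x|\le\frac12|\gamma|$;
\item[\rm(iv)] the $\psi_n$ are square integrable and mutually orthogonal on the
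physical interval.
\end{itemize}
In that case the $\psi_n$ are complete. The deformed Hamiltonian is thus
essentially self-adjoint on their span, with spectrum $\{\E_n\,|\,n\notin\D\}$.
\end{prop}
Let $\mathcal{J}_\D f\eqdef\W[p_{d_1},\ldots,p_{d_M},f]/\varphi_{M+1}$, so that
$\mathcal{J}_\D p_n=\pm\Xi_{\D n}$ for $n\notin\D$. We need one fact about its
image.

\begin{lemma}\label{ideal}
For every polynomial $g$, the product $Q_\D g$ is a linear combination of the
$\Xi_{\D n}$.
\end{lemma}
\pf Let $M\ge1$. We use variation of constants. Let $\W$ be the Casoratian of the
$p_{d_k}$, let $\W_k$ be the one with $p_{d_k}$ omitted, and put
$r=[2u]g/\varphi_{M-1}$. By \eqref{fwd} there are polynomials $g_k$ with
$g_k^+-g_k^-=(-1)^{M-k}r\W_k$. Put $f(u)=\sum_kg_k(u+\frac{M-1}2)p_{d_k}(u)$.

From the last column of $\W[p_{d_1},\ldots,p_{d_M},f](u)$ subtract the other
columns with the coefficients $g_k(u-\frac12)$. Its entry at $u-\frac M2+s$,
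$0\le s\le M$, becomes
\[
 \sum_{h=0}^{s-1}r(u+h)\sum_k(-1)^{M-k}\W_k(u+h)\,p_{d_k}(u-\tfrac M2+s).
\]
The inner sum is a determinant with two equal rows, except for $(s,h)=(M,0)$,
when it is $\W^+$. So the Casoratian equals $r\W^+\W^-$, and
$\mathcal{J}_\D f=Q_\D g$ by \eqref{phiM}. Since $\mathcal{J}_\D$ commutes with
$u\to-u$, we may replace $f$ by its even part, which is a polynomial.\qed

\noindent{\em Proof of Proposition \ref{KA}.}\
Proposition \ref{osc} gives (i)$\Leftrightarrow$(ii), and
(iii)$\Rightarrow$(ii) is trivial. The integrals below run over $x\in\mathbb{R}$
for W and over a period for AW. For W the weights decay exponentially in every
horizontal strip, so contours can be shifted in both cases.

(i)$\Rightarrow$(iii). Only zeros on the boundary have to be excluded. By
symmetry and Lemma \ref{pos}, such a zero gives a point $u_0$ of the physical
interval with $\Xi_\D^+(u_0)=\Xi_\D^-(u_0)=0$. Let $m$ be the least non-negative
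integer outside $\D$. Then $\nu(\D m)=0$, so $\Xi_{\D m}(u_0)\ne0$. By
\eqref{bil2}, $\Xi_{\D n}(u_0)=0$ for all other $n\notin\D$. The functional
$f\mapsto(\mathcal{J}_\D f)(u_0)$ on polynomials is therefore a non-zero multiple
of $\int w_0\,p_mf\,dx$. But it vanishes on $f=p_mg^2$, where $g$ is a non-zero
real polynomial vanishing at the $M+1$ points involved. This is a contradiction.

(iii)$\Rightarrow$(iv). For any $\D$, by \eqref{VM} and \eqref{bil2}, the odd
function $\Phi=w_{M+1}\Xi_{\D mn}/([2u]\Xi_\D)$ satisfies
\begin{equation}
 \Phi^--\Phi^+=\kappa^{-M}(\E_n-\E_m)\,\frac{w_M}{Q_\D}\,\Xi_{\D m}\Xi_{\D n}.
 \label{green}
\end{equation}
In the closed strip $w_{M+1}$ has no poles, and it vanishes where $[2u]$ does.
Under (iii), $\Phi$ is thus holomorphic there, and the left side of
\eqref{green} integrates to zero.

(iv)$\Rightarrow$(i). For $m>d_M$ we have
$\mathcal{J}_{\D m}=\mathcal{B}\mathcal{J}_\D$, where
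$\mathcal{B}f=(\Xi_{\D m}^-f^+-\Xi_{\D m}^+f^-)/([2u]\Xi_\D)$. The formal
transpose of $\mathcal{B}$ for the weights $w_M/Q_\D$ and $w_{M+1}/Q_{\D m}$ is
\[
 \mathcal{B}^tg=\frac{Q_\D}{w_M\Xi_{\D m}}(\Psi^--\Psi^+),\qquad
 \Psi=\frac{w_{M+1}\,g}{[2u]\,\Xi_\D}.
\]
By \eqref{bil1} and \eqref{green}, $\mathcal{B}^t\mathcal{B}$ multiplies
$\mathcal{J}_\D p_n$ by $\kappa^{-M}(\E_n-\E_m)$. Building up $\D$ one element at
a time, we obtain the algebraic identity
\[
 \mathcal{J}_\D^t\mathcal{J}_\D\,p_n=\pi_np_n,\qquad
 \pi_n\eqdef\kappa^{-\binom M2}\prod_k(\E_n-\E_{d_k}).
\]
Each cofactor in $\mathcal{J}_\D$ is divisible by its Vandermonde determinant.
So the coefficients of $\mathcal{J}_\D$ have at most simple poles, at zeros of
$[2u+h]$ with $h\in\mathbb{Z}$. In $|\re u|\le\frac M2$ the weight $w_M$ is
holomorphic and vanishes at all such points. Shifting the contour term by term
therefore gives, for polynomials $f$ and $g$,
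\[
 \int w_M\,g\,\mathcal{J}_\D f\,dx=\int w_0\,f\,\mathcal{J}_\D^t(Q_\D g)\,dx.
\]
Take $f=p_n$ and $g=\mathcal{J}_\D p_n$ with $n\notin\D$, so that the left side
is positive. By Lemma \ref{ideal},
$Q_\D g=\sum_{k\notin\D}h_k\mathcal{J}_\D p_k$ is a finite sum. The left side is
$h_n\int\psi_n^2\,dx$ by (iv), and the right side is
$h_n\pi_n\int w_0p_n^2\,dx$. Hence $\pi_n>0$ for all $n\notin\D$, which is (i).

Finally, by Lemma \ref{ideal} the span of the $\psi_n$ contains
$\sqrt{w_MQ_\D}\,g$ for every polynomial $g$. These functions are dense, since
the interval is bounded for AW and the weight decays exponentially for W.\qed

We can now state the duality of \cite[Proposition 1]{os30} without its analytic
hypothesis. Let $\D$ consist of pseudo virtual states of degrees
$d_1<\cdots<d_M=N$. The eigenfunctions of the state adding system are
$\Xi_{\D\cup\{(\e_0,n)\}}$ with $n\ge0$ and $\Xi_{\D\setminus\{(-\e_0,d_k)\}}$ with
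$1\le k\le M$, each multiplied by $\sqrt{w_{-M}/Q_\D}$ \cite{os30}.

\begin{prop}\label{dual}
Assume \eqref{range}, with $\re a_j>\frac12(N+1)$ for W and
$0<|a_j|<q^{\frac12(N+1)}$ for AW. The zeros of $\Xi_\D$ in $\mathcal{S}$ lie in
the physical interval, and their number is $\#\{k\,|\,d_k-k\text{ is even}\}$.
The above eigenfunctions form an orthogonal basis if and only if
$d_1,d_2,d_3,\ldots$ are alternately even and odd, beginning with even. In that
case $\Xi_\D$ has no zero in the closed strip, and the state adding system and the
state deleting system \eqref{barD} are self-adjoint and equivalent.
\end{prop}
\pf We have $\re(2\theta)>2N$. So the polynomials $p_{d_k}(u;-\al)$ are defined,
and all the constants $\Delta$ that occur are non-zero. By Proposition
\ref{iden}, $\Xi_\D$ and the listed eigenfunctions are non-zero multiples of
$\Xi_{\bar\D}$ and of the $\psi_n$ for $(\bar\D,\bar{\al})$. The parameters
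$\bar{\al}$ satisfy \eqref{range}. Exactly $d_k-k+1$ elements of $\bar\D$ exceed
$N-d_k$, so $\nu(\bar\D)$ is the stated number. Propositions \ref{osc} and
\ref{KA} now apply.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reduced Case Polynomials}

The continuous $q$-Jacobi, continuous $q$-Laguerre, continuous dual $q$-Hahn,
Al-Salam-Chihara and continuous (big) $q$-Hermite polynomials are AW polynomials
with special, possibly vanishing, parameters. Propositions \ref{osc} and
\ref{KA} allow $a_j=0$, so they cover these families whenever $|a_j|<1$.

The continuous dual Hahn and continuous Hahn polynomials are limits of the
Wilson polynomials. The Meixner-Pollaczek polynomials with $0<\phi<\frac\pi2$ are
limits of the continuous dual Hahn polynomials \cite[\S9.1, \S9.3]{kls}, and the
other values of $\phi$ follow by $x\to-x$ and continuity. These limits stay
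within the orthogonality range, keep $\gamma=1$, and at most translate $x$ by a
real amount. The normalised Casoratians converge and their degree $\ell_\D$ is
preserved. As at the beginning of \S\,\ref{sec:derosc}, each of them has exactly
$\nu(\D)$ zeros in $\mathcal{S}$, all at real $x$. The oscillation theorem
therefore holds for every family considered in \cite{os30}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary and Comments}

The Casoratians built from the eight families of seed solutions are classified by
the final parameters and four partitions, modulo $W(D_4)$. For generic parameters
the same data classify the deformed Hamiltonians. For eigenfunctions and pseudo
virtual states, the number of zeros in the strip depends on the degrees alone.
Their parities decide whether the deformed eigenfunctions form an orthogonal
basis.

Two limitations should be mentioned. First, Propositions \ref{conv} and
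\ref{hamconv} do not describe the additional coincidences that can occur at
special values of the parameters. Second, the oscillation theorem does not extend
to virtual states, because there the count depends on the parameters. For W the
seed $(-\e_1,1)$ has its zero at $x^2=1$ when $(a_j)=(2,2,\frac12,2)$, and at
$x^2=-2$, outside the strip, when $(a_j)=(2,2,2,2)$. The exact parameter range of
the multi-indexed systems of \cite{os27} is not determined here.

\end{document}
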